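# Existence of a quantum-induced spin glass in two dimensions at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hotta, Ueda and Imada reported Monte Carlo evidence that a transverse field and weak bond randomness produce a two-dimensional spin glass at nonzero temperature. We prove that such a phase exists in transverse-field Ising models with finite-range pair couplings and independent random bonds on decorated square lattices. Our first model has an exactly computable transition temperature, and without the field it is paramagnetic at every temperature. With the field it orders periodically. Arbitrarily weak randomness then removes all magnetic Bragg peaks, while the Edwards–Anderson order stays close to its maximum at low temperature. Our second model has a uniform field on every spin and randomness on every bond. It is a spin glass at all temperatures below a fixed multiple of the field, however weak the randomness. Both glasses are supported by a hidden three-spin order. We do not settle the original triangular-lattice model.

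## I. Introduction

A spin glass breaks the global spin-flip symmetry without forming a periodic magnetic pattern. In two dimensions the Edwards–Anderson (EA) model is believed to do so only at zero temperature. A positive-temperature transition in this model remains unproved in any fixed dimension [1]. Tractable substitutes use correlated couplings [2–4] or hierarchical lattices [5].

Two numerical proposals combine weak randomness with regular interactions to obtain a two-dimensional glass. Lemke and Campbell [6] coupled two ferromagnetic sublattices by random bonds, but their transition was later disputed [7]. Hotta, Ueda and Imada (HUI) [8] simulated the random-bond triangular antiferromagnet in a transverse field, on up to $96\times96$ sites. In their scenario, quantum fluctuations select a superstructure, randomness breaks it into domains, and the spins freeze with the domains. Such claims are hard to decide by simulation, because domains in two dimensions can exceed any accessible size.

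Here we prove the existence of a quantum-induced glass in the thermodynamic limit. The mechanism has three steps.

1. A spin in zero local field gains energy from the transverse field. This order-by-disorder effect [9] generates couplings between composite variables.
2. One composite variable, $\tau$, is even under spin reversal. Random bonds act on it as a random field and break it into Imry–Ma domains [10,11].
3. Another, $s$, is odd and stays ordered across the domain walls. The physical spin $s\tau$ is therefore frozen with a random sign.

We know of no earlier published proof of a finite-temperature spin glass, classical or quantum, in a periodic two-dimensional model with finite-range pair couplings and independent disorder. Our lattices are designed for this purpose, and Sec. V states what is left open.

Section II defines the models. Section III gives the phase diagrams and proves the glass order, and Sec. IV shows that the domains are frozen. Sections V and VI contain the discussion and summary. Auxiliary estimates are in the appendices.

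## II. Model system

We write $\sigma_i$ for $\sigma_i^z$ and set $\beta=1/T$. As in Ref. [8], the Hamiltonian has the form

$$H=\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-\sum_i\Gamma_i\sigma_i^x. \tag{1}$$

Take an $L\times L$ periodic square lattice with $L\ge4$. Each site $x$ carries three *backbone* spins $a_x,b_x,c_x$, and each link $e=xy$ carries one backbone spin $d_e$. Define

$$\tau_x=a_xb_x,\qquad s_x=a_xb_xc_x,\qquad s_e=a_xd_ea_y. \tag{2}$$

The variables $(a_x,\tau_x,s_x,s_e)$ label the backbone configurations bijectively, and $c_x=s_x\tau_x$.

A *gadget* on four backbone spins $\sigma_0,\dots,\sigma_3$, called its legs, consists of four auxiliary spins $\mu_\omega$. They are indexed by the vectors $\omega\in\{\pm1\}^3$ with $\omega_1\omega_2\omega_3=-1$. The gadget Hamiltonian is

$$-\sum_\omega\big(h_\omega\mu_\omega^z+\Gamma\mu^x_\omega\big),\qquad h_\omega=J\Big(3\sigma_0+\sum_{k=1}^3\omega_k\sigma_k\Big). \tag{3}$$

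This is a weighted version of the Hadamard coupling of Chamon, Green and Yang [12].

Let $P=\sigma_0\sigma_1\sigma_2\sigma_3$ be the parity of the legs. The vectors $(\omega_k\sigma_0\sigma_k)_k$ run through the four sign vectors with product $-P$. Hence

$$\{|h_\omega|/J\}=\{0,4,4,4\}\ \text{ if }P=1,\qquad \{|h_\omega|/J\}=\{6,2,2,2\}\ \text{ if }P=-1.$$

Both lists sum to 12, so the classical ground energy does not depend on $P$. With $E_n=(n^2J^2+\Gamma^2)^{1/2}$, the quantum ground energy favors $P=1$ by

$$\Delta=\Gamma+3E_4-E_6-3E_2\ \ge\ \Gamma-\frac{5\Gamma^2}{6J}\ \ge\ \frac\Gamma6\qquad(\Gamma\le J). \tag{4}$$

Here we used $nJ\le E_n\le nJ+\Gamma^2/(2nJ)$. Tracing out the auxiliary spins gives a weight proportional to $e^{KP}$, where

$$e^{2K}=\frac{\cosh\beta\Gamma\,\cosh^3\beta E_4}{\cosh\beta E_6\,\cosh^3\beta E_2}\ \ge\ \frac{e^{\beta\Delta}}{16}. \tag{5}$$

At $\Gamma=0$ the ratio equals $(2z-1)^3/[z^2(4z-3)]$, with $z=\cosh^22\beta J\ge1$. The numerator minus the denominator is $(z-1)^2(4z-1)$. Twice the denominator minus the numerator is $6z^2-6z+1$. Therefore

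$$1\le e^{2K}<2\qquad\text{for }\Gamma=0\text{ and all }T>0. \tag{6}$$

We use two kinds of gadget, both located at the midpoint of the link $e=xy$.

- A *spin gadget* has legs $(b_x,c_x,d_e,a_y)$ and parity $s_xs_e$. There is one for each of the two orientations of the link.
- A *structural gadget* has legs $(a_x,b_x,a_y,b_y)$ and parity $\tau_x\tau_y$. There is one per link.

Both models below contain the bonds $-g_xa_xb_x$, with $g_x$ independent and uniform on $[-R/2,R/2]$.

**Model A** has both kinds of gadget, giving 29 spins per cell. The field acts only on auxiliary spins, and only the $g_x$ are random.

**Model B** has only spin gadgets. Each backbone spin $i$ has a partner $i'$ at the same position, with coupling $-J\sigma_i\sigma_{i'}$, giving 26 spins per cell. The same field $\Gamma$ acts on every spin. Every gadget bond and partner bond receives an independent increment, uniform on $[-R/2,R/2]$. Thus Model B has the same form of Hamiltonian and the same disorder law as Ref. [8], with a different periodic pattern of mean couplings.

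With an overbar for the disorder average, put

$$M_{ij}=\overline{\langle\sigma_i\sigma_j\rangle},\qquad Q_{ij}=\overline{\langle\sigma_i\sigma_j\rangle^2}.$$

For $N$ spins, $N^{-2}\sum_{ij}Q_{ij}$ is the mean squared replica overlap, denoted $\chi^0_{\rm SG}/N$ in Ref. [8]. We call a phase a **spin glass** if two conditions hold at large separation:

- $Q_{ij}$ stays positive on a sublattice.
- $M_{ij}\to0$ for *all* pairs of spins.

The second condition excludes magnetic Bragg peaks on every sublattice.

## III. Quantum spin glass phase

### A. Phase diagram

Define $K_c>0$ by $\cosh2K_c=1+\sqrt2$, and define $K'$ by $e^{2K'}=\cosh2K$. For $K>K_c$, let $m=(1-\sinh^{-4}2K')^{1/8}$.

**Theorem 1 (Model A).** *Let $0\le\Gamma\le J$ and $T>0$. Take $L\to\infty$ first, and then let the separation of the spins tend to infinity.*

*(a) If $|K|<K_c$, then $Q_{ij}\to0$. For $\Gamma=0$ this holds at all $T$ and $R$. For every $\Gamma>0$, however, $K\to\infty$ as $T\to0$.*

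*(b) If $K>K_c$ and $R=0$, then $\langle c_xc_y\rangle$ tends to a positive constant.*

*(c) If $K>K_c$ and $R>0$, the phase is a spin glass. All $M_{ij}$ tend to zero, and*

$$Q_{c_xc_y}\to q^2,\qquad q=m^2\,\overline{\langle\tau_0\rangle^2}>0.$$

*(d) If $K\ge2$, then $\liminf_{R\downarrow0}q\ge0.99$.*

The transition does not depend on $R$. As $\Gamma/J\to0$ at fixed $\beta\Gamma$, Eq. (5) becomes $e^{2K}=2\cosh\beta\Gamma$, which gives $T_c\simeq0.677\,\Gamma$.

**Theorem 2 (Model B).** *There are absolute constants $\varepsilon,C>0$ such that the following hold uniformly in $L$.*

*(a) For all parameters, $M_{ij}=0$ whenever the $\ell^1$ distance between $i$ and $j$ exceeds 1.*

*(b) If $0<T\le\varepsilon\Gamma$, $0<R\le\varepsilon\Gamma$ and $\Gamma\le\varepsilon J$, there is $q_0>0$ such that $Q_{c_xc_y}\ge q_0^2$ for all $x\ne y$. The phase is a spin glass.*

*(c) $Q_{c_xc_y}\to1$, uniformly in $x,y$, when $T/R$, $R/\Gamma$ and $\Gamma^3/(JR^2)$ tend to zero.*

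*(d) If $\Gamma=0$ and $T\ge CR$, then $\langle\sigma_i\sigma_j\rangle$ decays exponentially for every realization of the disorder.*

In the window $CR\le T\le\varepsilon\Gamma$, switching off the field therefore turns the glass into a paramagnet. Part (d) is proved in Appendix C.

### B. Destruction of periodic order by randomness

*Proof of Theorem 1(a)–(c).* In Model A the backbone spins commute with $H$. By Eq. (5), their distribution is proportional to

$$\exp\Big(K\sum_x\sum_{e\ni x}s_xs_e\Big)\,\exp\Big(K\sum_{xy}\tau_x\tau_y+\beta\sum_xg_x\tau_x\Big). \tag{7}$$

The fields $s$, $\tau$ and $a$ are independent, and the $a_x$ are independent uniform signs.

Summing over the $s_e$ [13] leaves the square-lattice Ising model at coupling $K'$, which is critical at $|K|=K_c$. We use its standard properties [14,15]. Below the critical coupling it has a unique state, whose correlations decay. Above it, the periodic states converge to the symmetric mixture of two clustering states with magnetizations $\pm m$.

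We next express every spin correlation through $s$ and $\tau$. Given the backbone, the mean of an auxiliary spin is an odd function of its legs. For a spin gadget the legs are

$$(a_x\tau_x,\ s_x\tau_x,\ a_xs_ea_y,\ a_y).$$

All four change sign if $(\tau_x,a_y)$ is reversed. They also all change sign if $(s_x,s_e,a_x,a_y)$ is reversed. Averaging over $a$ therefore gives $\tau_x\phi(s_x,s_e)$, with $\phi$ odd and $|\phi|\le1$.

The spin $c_x$ has the same form, with $\phi=s_x$. The spins $a,b,d$ and those of the structural gadgets average to zero. Well-separated spins involve different $a$'s, so

$$\langle\sigma_i\sigma_j\rangle=\langle\phi_i\phi_j\rangle\,\langle\tau_x\tau_y\rangle, \tag{8}$$

where $x$ is near $i$ and $y$ is near $j$.

For $|K|<K_c$, the first factor tends to zero. Since $e^{2K_c}>4$, Eqs. (4)–(6) give the remaining claims of (a). For $K>K_c$ and $R=0$, the $\tau$ model is also ordered, because its critical coupling satisfies $e^{2K}=1+\sqrt2$. This proves (b).

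For $R>0$, the $\tau$ model is a random-field Ising ferromagnet. The theorem of Aizenman and Wehr [11] states that this model on $\mathbb Z^2$, with independent, identically and continuously distributed bounded fields, almost surely has a unique Gibbs state at every temperature.

Let $m_x^\pm$ be the magnetization at the center of a box of radius $n$ about $x$, with $\pm$ boundary conditions. By uniqueness, both converge in mean to $\langle\tau_x\rangle$ as $n\to\infty$. For separated boxes, condition on the spins outside them. FKG monotonicity gives

$$|\langle\tau_x\tau_y\rangle-m_x^+m_y^+|\le(m_x^+-m_x^-)+(m_y^+-m_y^-).$$

The variables $m_x^+$ and $m_y^+$ are independent, and $\overline{\langle\tau_0\rangle}=0$ by symmetry and uniqueness. Hence

$$\overline{\langle\tau_x\tau_y\rangle}\to0,\qquad\overline{\langle\tau_x\tau_y\rangle^2}\to\Big(\overline{\langle\tau_0\rangle^2}\Big)^2.$$

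Finally, $\langle\tau_0\rangle=\tanh(\beta g_0+u)$ with $u$ independent of $g_0$, so $\overline{\langle\tau_0\rangle^2}>0$. The first factor in Eq. (8) is nonrandom, and (c) follows. ∎

In Model B, a local symmetry of the disorder distribution removes the magnetic order.

*Proof of Theorem 2(a).* Multiply the legs of a gadget by signs $t_k$ with $t_0t_1t_2t_3=1$. Then

$$h_\omega(t\sigma)=t_0h_{\omega'}(\sigma),\qquad\omega'_k=t_0t_k\omega_k,$$

and $\omega'$ is again an allowed index. The gadget is thus invariant if we also map $\mu_\omega^z\to t_0\mu_{\omega'}^z$. This map consists of swaps and flips, so it preserves the uniform transverse field. It is a combinatorial gauge symmetry in the sense of Ref. [12].

Let $G_x$ flip $a_x$, $b_x$ and the four adjacent $d_e$. Let $G'_x$ flip $b_x$ and $c_x$. Both preserve every $s$, and hence every gadget parity. Extend them to the auxiliary spins as above, and flip partners together with their backbone spins.

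These unitaries act only on $x$ and its four links. They preserve the nonrandom part of $H$ and act on the random increments by signed permutations. They therefore preserve the distribution of $H$.

Each backbone or partner spin is reversed by one of them. The product $G'_xG_y$ reverses all four legs $(b_x,c_x,d_e,a_y)$, and hence each auxiliary spin of that gadget. Every spin $i$ is thus reversed by a symmetry supported within distance 1 of it. For $j$ farther away, $M_{ij}=-M_{ij}$. ∎

### C. Hidden order in a uniform field

Model B does not factorize. Moreover, the energy $\Delta$ that orders $s$ is no larger in order of magnitude than the field that flips the backbone. The following estimate controls this competition at all low temperatures.

**Proposition 3.** *For every $\eta>0$ there is $\varepsilon\in(0,1)$ with the following property. If $T,R\le\varepsilon\Gamma$ and $\Gamma\le\varepsilon J$, then Model B satisfies*

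$$\langle s_xs_y\rangle\ge1-\eta$$

*for all $x,y,L$ and every realization. This remains true if the $g_x$ are replaced by arbitrary real numbers.*

The closest earlier arguments are the exponential localization of Fröhlich and Lieb [16] and the quantum Peierls condition of Yin and Lucas [17]. Here the classical model has no domain-wall energy to start from. We instead combine the Gibbs variational principle with Herbst's method of differentiating a moment generating function.

Let $\rho$ be the Gibbs state. It minimizes $F(\rho')=\operatorname{Tr}\rho'H-TS(\rho')$. Appendix A proves two further facts.

- A quantum operation on $k$ spins lowers the entropy by at most $2k\ln2$.
- For a Hermitian operator $f\ge1$, the state $\rho_f=f\rho f/\operatorname{Tr}\rho f^2$ satisfies

$$F(\rho_f)-F(\rho)\le T\ln\|f\|^2+\operatorname{Tr}\rho_f\Big[H-\tfrac12\big(fHf^{-1}+f^{-1}Hf\big)\Big]. \tag{9}$$

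*Proof of Proposition 3.* Fix a set $\Omega$ of sites. Let $\gamma$ be the set of links joining $\Omega$ to its complement, and put $n=|\gamma|$. Define

$$\mathcal N=\sum_{xy\in\gamma}\frac{1-s_xs_y}{2},\qquad f=e^{\lambda\mathcal N/2},\qquad\lambda\ge0.$$

Write $\langle\cdot\rangle_\lambda$ for expectation in $\rho_f$. Let $X$ be the set of backbone spins on the links of $\gamma$ and at their endpoints, so that $|X|\le7n$.

*Step 1: the cost of the tilt.* Let $\delta_i$ be the diagonal operator giving the change of $\mathcal N$ when spin $i$ is flipped. It vanishes unless $i\in X$, and $|\delta_i|\le4$. Equation (9) gives

$$F(\rho_f)-F(\rho)\le T\lambda n+\sum_{i\in X}\Gamma\big\langle\sigma_i^x[\cosh(\lambda\delta_i/2)-1]\big\rangle_\lambda. \tag{10}$$

*Step 2: a trial state.* Apply the following operation $\Phi$ to $\rho_f$.

1. Flip all spins on the sites of $\Omega$ and on links with both ends in $\Omega$.
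2. Measure $a,b,c$ at the endpoints of $\gamma$.
3. For each $e\in\gamma$, replace $d_e$ by the $z$ eigenstate for which $s_e$ equals $s_x$ at a chosen endpoint $x$.
4. Replace the partner of each spin in $X$ by the parallel $z$ eigenstate.
5. Replace the auxiliary spins on $\gamma$ by the ground state of Eq. (3) for the resulting legs.

The first item is unitary and the others act on at most $22n$ spins. The entropy therefore decreases by at most $31n$.

We now list the changes in energy.

- *Gadgets on $\gamma$.* On a link $xy\in\gamma$, at least $(1-s_xs_y)/2$ of the two gadgets were odd before the operation. Afterwards exactly $(1+s_xs_y)/2$ are odd, in terms of the old values, and both gadgets are in their ground states. Their nonrandom energy changes by at most $\Delta(n-2\langle\mathcal N\rangle_\lambda)$.
- *Random increments.* At most $32n$ gadget bonds and $7n$ partner bonds touch a replaced spin. Their increments contribute at most $39Rn$.
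- *Partner pairs.* Put $\Pi_i=(1-\sigma_i\sigma_{i'})/2$. For $i\in X$, the partner coupling and the two transverse terms change by $\langle\Gamma\sigma_i^x+\Gamma\sigma_{i'}^x-2J\Pi_i\rangle_\lambda$.

All other terms are unchanged, since they are invariant under the flip and commute with the measurements. This includes every $g_xa_xb_x$, whatever the size of $g_x$.

Adding these changes to Eq. (10) and using $F(\Phi\rho_f)\ge F(\rho)$, we get

$$0\le\Delta\big(n-2\langle\mathcal N\rangle_\lambda\big)+n\big[39R+(31+\lambda)T\big]+\sum_{i\in X}\langle O_i-2J\Pi_i\rangle_\lambda, \tag{11}$$

where $O_i=\Gamma\sigma_i^x\cosh(\lambda\delta_i/2)+\Gamma\sigma_{i'}^x$.

*Step 3: absorbing the backbone field.* The operator $O_i$ is Hermitian, because flipping $i$ reverses $\delta_i$. It anticommutes with $\sigma_i\sigma_{i'}$, and $\|O_i\|\le2\Gamma\cosh2\lambda$.

Split a unit vector as $\psi_0+\psi_1$ according to $\Pi_i=0,1$. The expectation of $O_i-2J\Pi_i$ is at most

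$$2\|O_i\|\,\|\psi_1\|-2J\|\psi_1\|^2\le\frac{\|O_i\|^2}{2J}\le\frac{2\Gamma^2\cosh^22\lambda}{J}.$$

Fix $\lambda_0$. By Eq. (4), a sufficiently small $\varepsilon$ ensures

$$39R+(31+\lambda_0)T+\frac{14\,\Gamma^2\cosh^22\lambda_0}{J}\le\frac\Delta2.$$

Equation (11) then gives $\langle\mathcal N\rangle_\lambda\le3n/4$ for all $0\le\lambda\le\lambda_0$.

*Step 4: the contour bound.* Since $\langle\mathcal N\rangle_\lambda=\partial_\lambda\ln\langle e^{\lambda\mathcal N}\rangle$, integration yields $\langle e^{\lambda_0\mathcal N}\rangle\le e^{3\lambda_0n/4}$. In a $z$-basis measurement of $\rho$, Markov's inequality then gives

$$\Pr(\mathcal N=n)\le e^{-\lambda_0n/4}.$$

If $s_x\ne s_y$, some minimal cut $\gamma$ separating $x$ from $y$ has $\mathcal N=|\gamma|$. There are at most $A^n$ such cuts of size $n$, for an absolute constant $A$ (Appendix B). Hence

$$\Pr(s_x\ne s_y)\le\sum_{n\ge1}\big(Ae^{-\lambda_0/4}\big)^n.$$

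Choose $\lambda_0$ so that the sum is at most $\eta/2$. ∎

### D. Spin glass order and replica overlap

It remains to pass from the order of $s$ to the freezing of $c=s\tau$.

*Proof of Theorem 2(b).* Take $\eta=1/4$ in Proposition 3. Fix all the disorder except $g_x=u$ and $g_y=v$, and put $G(u,v)=\langle c_xc_y\rangle$. We first evaluate $G$ at large couplings and then continue it back to weak ones.

For $u>0$, apply to $\rho$ the operation that measures $a_x$ and replaces $b_x$ by a parallel spin. The term $-u\tau_x$ decreases by $2u\Pr(\tau_x=-1)$. The remaining terms and the entropy contribution change by at most $C_1J$, with $C_1$ absolute. The variational principle gives $\Pr(\tau_x=-1)\le C_1J/(2u)$, and likewise at $y$.

Put $u_*=16C_1J$. Proposition 3 allows arbitrary $g$, so

$$G(u_*,u_*)\ge\tfrac34-2\big(\tfrac1{32}+\tfrac1{32}\big)>\tfrac12.$$

Let $Z(u,v)=\operatorname{Tr}e^{-\beta H(u,v)}$, and define

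$$W(u,v)=\operatorname{Tr}\big(c_xc_y\,e^{-\beta H(u,v)}\big)\big/Z(0,0).$$

This function is entire. Trotter's formula and Hölder's inequality give $\|e^{Y+iY'}\|_1\le\operatorname{Tr}e^Y$ for Hermitian $Y,Y'$. For real arguments, $|\ln[Z(u,v)/Z(0,0)]|\le\beta(|u|+|v|)$. Therefore

$$|W(u,v)|\le e^{\beta(|u|+|v|)}\ \text{ on }\mathbb C^2,\qquad|W(u_*,u_*)|\ge\tfrac12e^{-2\beta u_*}.$$

By Montel's theorem, the entire functions obeying these two bounds form a compact set. None of them vanishes identically on the real square $[-R/2,R/2]^2$. The average of $|W|^2$ over that square thus has a positive lower bound depending only on $\beta$, $J$ and $R$.

On the square, $|G|\ge e^{-\beta R}|W|$. Averaging over the remaining disorder proves the claim. ∎

*Proof of Theorem 2(c).* Put $\chi=\partial\langle\tau_x\rangle/\partial g_x\ge0$. Integration over $g_x$ gives $\overline\chi\le2/R$. The Falk–Bruch inequality, in the form given by Dyson, Lieb and Simon [18], states that

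$$1-\langle\tau_x\rangle^2\le T\chi+\tfrac12\sqrt{\chi B},\qquad B=\langle[\tau_x,[H,\tau_x]]\rangle.$$

In our model $B=4\Gamma\langle\sigma_{a_x}^x+\sigma_{b_x}^x\rangle$.

To bound $B$, measure a backbone spin $i$ and align its partner with it. The variational principle gives

$$2J\langle\Pi_i\rangle\le2\Gamma+R+4T\ln2\le6\Gamma.$$

Since $\sigma_i^x$ changes the value of $\Pi_i$, we have $|\langle\sigma_i^x\rangle|\le2\langle\Pi_i\rangle^{1/2}\le4(\Gamma/J)^{1/2}$. Hence

$$\overline{1-\langle\tau_x\rangle^2}\le\theta:=\frac{2T}R+4\Big(\frac{\Gamma^3}{JR^2}\Big)^{1/4}.$$

A union bound over the three factors of $c_xc_y=(s_xs_y)\tau_x\tau_y$ gives $\overline{|\langle c_xc_y\rangle|}\ge1-\eta-2\theta$. In the stated limit $\theta\to0$, and Proposition 3 allows $\eta\to0$. ∎

In Model A we can also identify the overlap distribution. Put two replicas in the pure $s$ states with signs $\alpha$ and $\alpha'$. The local overlap $c_x^{(1)}c_x^{(2)}$ has disorder-averaged mean $\alpha\alpha'q$, and its two-point function tends to $q^2$. Its average over a large box therefore converges to $\alpha\alpha'q$ in mean square. In the symmetric infinite-volume state, the overlap on the $c$ sublattice equals $\pm q$, each with probability $1/2$.

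## IV. Formation of domains

Theorem 1(d) shows that the glass order is not a small linear response to the randomness. To prove it, we choose a length $\ell$ that is smaller than the domains but large enough for the random field to fix the sign of a block.

*Proof of Theorem 1(d).* Put $r=\beta R/2$. The fields $\xi_x=\beta g_x$ are uniform on $[-r,r]$. For a smooth function $\varphi$, integration by parts gives

$$\overline{\xi\varphi(\xi)}=\overline{\kappa(\xi)\varphi'(\xi)},\qquad\kappa(\xi)=\frac{r^2-\xi^2}2,\qquad\overline\kappa=\frac{r^2}3. \tag{12}$$

We work in a finite box $\Lambda$ with plus boundary conditions. By uniqueness, the estimates pass to the infinite-volume state.

*Blocks are pinned.* This step is a version of the Schwartz–Soffer inequality [19]. Let $S$ be the sum of $\tau_x$ over an $\ell\times\ell$ block. Then

$$\partial_{\xi_x}\langle S\rangle=\operatorname{Cov}(\tau_x,S)=\tfrac12\big(1-\langle\tau_x\rangle^2\big)\big(\langle S\rangle_{\tau_x=1}-\langle S\rangle_{\tau_x=-1}\big).$$

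The last factor is nonnegative by FKG and does not depend on $\xi_x$. The factor $1-\langle\tau_x\rangle^2$ varies by a ratio of at most $e^{4r}$ as $\xi_x$ ranges over $[-r,r]$. Equation (12) gives

$$\overline{\xi_x\langle S\rangle}\ge\tfrac13r^2e^{-4r}\,\overline{\operatorname{Cov}(\tau_x,S)}.$$

Sum over the block, and use $|\langle S\rangle|\le\ell^2$ and $\overline{|\sum_x\xi_x|}\le\ell r/\sqrt3$. This yields

$$\overline{\operatorname{Var}(S/\ell^2)}\le\frac{\sqrt3\,e^{4r}}{r\ell}. \tag{13}$$

*Blocks are nearly uniform.* Let $\nu_\xi$ and $\nu_0$ be the distributions of $\tau$ with and without the fields. Their relative entropy is

$$D=\sum_x\xi_x\langle\tau_x\rangle-\ln\nu_0\big(e^{\sum_x\xi_x\tau_x}\big).$$

By Jensen's inequality the logarithm has nonnegative disorder average. Equation (12) then gives $\overline D\le|\Lambda|r^2/3$.

Fix a displacement $z$ with $|z|_1\le2\ell$, and let $V$ count the sites $x$ with $\tau_x\ne\tau_{x+z}$. Call the connected components of the domain walls contours. A contour $\gamma$ of length $k$ encloses at most $k^2/16$ sites. The number $w_\gamma$ of pairs $(x,x+z)$ that it separates thus satisfies

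$$w_\gamma\le\min(2\ell k,\ k^2/8).$$

Also, $V\le\sum_\gamma w_\gamma$, summed over the contours present.

There are at most $|\Lambda|3^k$ contours of length $k$. Under $\nu_0$, a given family of contours occurs with probability at most $\prod_\gamma e^{-2K|\gamma|}$, as one sees by erasing them. Take $t=1/(2\ell)$, so that $e^{tw_\gamma}-1\le tw_\gamma e^{|\gamma|}$. Expanding the product over contours gives

$$\ln\nu_0(e^{tV})\le\sum_\gamma(e^{tw_\gamma}-1)e^{-2K|\gamma|}\le t|\Lambda|\Theta,$$

where

$$\Theta=\sum_{k\ge4}\frac{k^2}8\big(3e^{1-2K}\big)^k<0.002\qquad\text{for }K\ge2.$$

Now use the entropy inequality $t\,\nu_\xi(V)\le D+\ln\nu_0(e^{tV})$. Divide by $|\Lambda|$ and let $\Lambda$ grow. We obtain

$$\overline{\langle\tau_0\tau_z\rangle}\ge1-2\Theta-\tfrac43\ell r^2. \tag{14}$$

By convexity and translation invariance, $\overline{\langle\tau_0\rangle^2}\ge\overline{\langle S/\ell^2\rangle^2}$. Equations (13) and (14) therefore give

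$$\overline{\langle\tau_0\rangle^2}\ge1-2\Theta-\tfrac43\ell r^2-\frac{\sqrt3\,e^{4r}}{r\ell}.$$

With $\ell=\lceil r^{-3/2}\rceil$, the last two terms are $O(\sqrt r)$. Since $m^2>0.999$ for $K\ge2$, we conclude that $\liminf_{R\downarrow0}q\ge0.99$. ∎

## V. Discussion

Model A realizes the sequence proposed by HUI: order induced by the field, its breakup into domains, and freezing of the spins. Model B shows that a quantum-induced glass also exists when the field and the randomness act everywhere. In both models the glass persists up to a temperature of order $\Gamma$, however small $R$ is.

There is no conflict with the expected behavior of the EA model. Our mean couplings, together with the field, give the walls of $s$ a positive tension. Bender and Vojta [20] recently found order that survives random-field domains in three dimensions, where the domains interpenetrate. Our mechanism works in the plane because a wall of $\tau$ need not be a wall of $s$.

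The results have four limitations.

1. **Hidden order.** The three-spin variable $s$ has uniform order, although no spin sublattice has a Bragg peak. These glasses are therefore closer to the Mattis model [2] than to the EA model. Unlike in the Mattis model, the couplings are independent and the random pattern is generated by the spins themselves.
2. **No multi-valley structure.** HUI also report an overlap peak at zero and an algebraic glass component. We establish neither. The overlap computed in Model A has only the peaks $\pm q$.
3. **Constants.** The constant $\varepsilon$ in Theorem 2 is very small and has not been optimized. The bound $q_0$ is not uniform as $R\to0$.
4. **The triangular lattice.** The theorems neither prove nor disprove a glass phase in the model of Ref. [8].

The last point suggests a test, which we offer only as a heuristic. The six clock states $(m_A,m_B,m_C)$, proportional to permutations of $(1,-1,0)$, split into two triples according to the sign of

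$$(m_A-m_B)(m_B-m_C)(m_C-m_A).$$

This quantity is odd under spin reversal and invariant under translations. Each triple has zero mean magnetization on every sublattice, so this quantity could play the role of $s$. The walls described in Ref. [8] exchange two sublattices and reverse its sign. Interactions that favor walls within a triple would be a natural route to the present glass on that lattice.

## VI. Summary and Outlook

We have proved that a transverse field can induce a two-dimensional spin glass at nonzero temperature, with finite-range pair couplings and arbitrarily weak independent randomness. One model has an exact transition line and frozen Imry–Ma domains. The other has a uniform field and randomness on all bonds.

Two problems remain. One is to prove the absence of Bragg peaks when the structural gadgets are included in the uniform-field model. The harder one is to decide whether a periodic two-dimensional model with independent disorder can freeze at $T>0$ without any local hidden order.

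## Appendix A: Entropy and tilted states

An operation on $k$ spins leaves the reduced state of the other spins unchanged. By subadditivity and the Araki–Lieb inequality, the total entropy lies within $k\ln2$ of the entropy of that reduced state, both before and after the operation. This proves the entropy bound.

For Eq. (9), put $p=\operatorname{Tr}\rho f^2\ge1$ and $\tilde\rho=\rho^{1/2}f^2\rho^{1/2}/p$. The states $\tilde\rho$ and $\rho_f$ have the same spectrum, and hence the same entropy. Moreover, $\tilde\rho\le\|f\|^2\rho$. Operator monotonicity of the logarithm gives

$$F(\tilde\rho)-F(\rho)=T\operatorname{Tr}\tilde\rho\,(\ln\tilde\rho-\ln\rho)\le T\ln\|f\|^2.$$

Since $H$ commutes with $\rho$,

$$\operatorname{Tr}\tilde\rho H=\frac{\operatorname{Tr}\rho\,(f^2H+Hf^2)}{2p}=\tfrac12\operatorname{Tr}\rho_f\big(fHf^{-1}+f^{-1}Hf\big).$$

Adding $F(\rho_f)-F(\tilde\rho)=\operatorname{Tr}(\rho_f-\tilde\rho)H$ to the preceding inequality proves Eq. (9).

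## Appendix B: Counting cuts on the torus

The dual edges of a minimal cut form a graph with even degrees. If this graph has more than one component, minimality forces each component to be homologically nontrivial modulo 2. Disjoint nontrivial components on a torus lie in the same class, so any two of them already form a cut. There are therefore at most two components.

Let the cut have $n$ edges and separate $x$ from $y$. If $n<L$, its dual is a single contractible component surrounding $x$ or $y$. If $n\ge L$, the whole torus lies within distance $n$ of $x$. In both cases each component has an Euler circuit starting within distance $n$ of $x$ or $y$. Counting the starting points, the lengths and the steps of these circuits gives at most $C_2n^53^n\le A^n$ cuts.

## Appendix C: The classical limit of Model B

Let $\Gamma=0$, and sum over the auxiliary and partner spins. Each partner contributes a constant. Each gadget contributes, up to a constant, $\exp(Ks_xs_e+w)$. Here $w$ is an even function of the legs with $|w|\le8\beta R$. By Eq. (6), $0\le\tanh K\le1/3$.

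Use the variables $(a_x,\tau_x,s_x,s_e)$. Let $I_{vv'}$ be the largest change, in total variation, of the conditional law of variable $v$ caused by changing $v'$. This matrix has finite range. Its entries are at most $1/3+O(\beta R)$ between incident $s_x$ and $s_e$, and $O(\beta R)$ otherwise.

Assign the weight $p_v=\sqrt2$ to each $s_x$, and $p_v=1$ to all other variables. Then

$$\sum_{v'}I_{vv'}\,p_{v'}\le\Big(\frac{2\sqrt2}3+O(\beta R)\Big)p_v.$$

For $T\ge CR$ with $C$ large, the factor in parentheses is bounded away from 1 from below. The entries of $\sum_kI^k$ then decay exponentially with distance, uniformly in $L$ and in the disorder. The Dobrushin–Föllmer estimate [21] bounds the covariance of two local functions by these entries times the oscillations of the functions.

The conditional mean of each spin, given the backbone, is a bounded odd local function, and its expectation vanishes by symmetry. This proves Theorem 2(d). ∎
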